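\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Uhlenbeck systems by linear comparison]{Gradient regularity for Uhlenbeck systems\\ by scalar linear comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ok's theorem that weak solutions to
\[
 -\diver\big(\fa(|Du|)Du\big)=0
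\]
have H\"older continuous gradients under two-sided $(p,q)$-growth of $\fa$, with no continuity assumption on $\fa'$. The energy density solves a scalar uniformly elliptic equation whose source term is quadratically small near a nonzero gradient. Dropping this term produces a H\"older continuous substitute for $\fa(|Du|)$, and the system decouples into linear equations. We obtain the full excess decay estimate, with constants independent of the number of components. The same scalar equation also leads to short proofs of Ok's $W^{1,s}$ and Lipschitz estimates under weaker growth conditions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper concerns the interior regularity of weak solutions $u:\Omega\to\R^N$ to
\begin{equation}\label{eq:system}
 -\diver\big(\fa(|Du|)Du\big)=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$ and $N\ge1$. Our purpose is to derive the H\"older continuity of $Du$ directly from the classical estimates for scalar linear equations.

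Everywhere $C^{1,\gamma}$-regularity for systems of this form was discovered by Uhlenbeck \cite{Uh} for $p$-growth with $p\ge2$. The range $1<p<2$ is covered by \cite{To,AF}, and decay estimates for the excess can be found in \cite{GM}. Diening, Stroffolini and Verde \cite{DSV} treated Orlicz growth. The classical method linearizes the system at a nonzero gradient, which requires a modulus of continuity for $\fa'$. Ok \cite{Ok} recently showed that no such modulus is needed. To state his main theorem, we write
\[
 \varphi(t):=\int_0^t s\fa(s)\,ds,\qquad A(P):=\fa(|P|)P,\qquad V(P):=\sqrt{\fa(|P|)}\,P,
\]
with $A(0)=V(0)=0$, and
\[
 \mathcal E(u,B):=\fint_B\big|V(Du)-(V(Du))_B\big|^2\,dx.
\]
A weak solution is a map $u\in W^{1,\varphi}_{\rm loc}(\Omega;\R^N)$ with $\diver A(Du)=0$ in the sense of distributions.

\begin{theorem}[cf.\ {\cite[Theorem~1.1]{Ok}}]\label{thm:gradient}
Let $1<p\le q<\infty$, and let $\fa:(0,\infty)\to(0,\infty)$ be a continuous function with
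\begin{equation}\label{eq:growth}
 \lambda^{p-2}\fa(t)\le\fa(\lambda t)\le\lambda^{q-2}\fa(t)
 \qquad\text{for all }\ \lambda\ge1,\ t>0.
\end{equation}
There are $\sigma\in(0,1)$ and $c>0$, depending only on $n,p,q$, such that every weak solution $u$ to \eqref{eq:system} satisfies
\begin{equation}\label{eq:decay}
 \mathcal E(u,B_\rho(x_0))\le c\Big(\frac\rho r\Big)^\sigma\mathcal E(u,B_r(x_0))
\end{equation}
whenever $B_r(x_0)\Subset\Omega$ and $0<\rho<r$. Moreover, $u\in C^{1,\gamma}_{\rm loc}(\Omega;\R^N)$ with $\gamma=\sigma/\max\{2,q\}$, and if $B_{2r}(x_0)\Subset\Omega$, then
\begin{equation}\label{eq:holder}
 \sup_{B_r(x_0)}|Du|+r^\gamma[Du]_{C^{0,\gamma}(B_r(x_0))}
 \le c\,\varphi^{-1}\bigg(\fint_{B_{2r}(x_0)}\varphi(|Du|)\,dx\bigg).
\end{equation}
\end{theorem}

The statement differs from that in \cite{Ok} only in that the constants do not depend on $N$. Our contribution is the proof.

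In \cite{Ok}, the basic gradient estimates are obtained by adapting \cite[Sections~3--5]{DSV} and using a Lipschitz theorem of Marcellini and Papi \cite{MP}. Near a nonzero gradient, the operator is rescaled and approximated by an auxiliary nonlinear one. A regularity theorem is proved for the auxiliary system, and the error is controlled by Taylor expansion and Gehring's lemma. The iteration of \cite{GM} then gives \eqref{eq:decay}. None of these ingredients is needed below.

Our argument starts from Uhlenbeck's equation for $w=\varphi(|Du|)$,
\[
 Lw:=\diver(G\,Dw)=f,\qquad f\approx\fa(|Du|)|D^2u|^2,
\]
where $G$ is measurable and uniformly elliptic. Suppose that $Du$ is at $L^2$-distance $\delta\ll1$ from a matrix of norm one. Then $w$ has mean oscillation $O(\delta)$, while $f$ has mass $O(\delta^2)$. Hence the solution $\widetilde w$ of $L\widetilde w=0$ with the boundary values of $w$ differs from $w$ by $o(\delta)$ in $L^2$, and it is H\"older continuous. Since the coefficient in \eqref{eq:system} is a function of $w$ alone, $u$ solves
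\[
 \diver(b\,Du)=0,\qquad b:=\fa\big(\varphi^{-1}(\widetilde w)\big),
\]
up to an error $o(\delta)$. These are $N$ copies of one linear equation with a H\"older continuous coefficient, so Schauder's estimate gives decay of the excess. Only the local Lipschitz continuity of $\fa$ enters. To conclude, we show that the minimum of the excess and a multiple of $\sup w$ contracts from each scale to the next.

Several ideas are borrowed. The alternative between a drop of $\sup w$ and decay of the excess goes back to \cite{Uh}; see also \cite{GM,DSV}. Applying De Giorgi's theorem to one scalar quantity and then Schauder's theorem to the components is how Ok treats his auxiliary system \cite[Lemma~3.2]{Ok}. The replacement of $w$ by $\widetilde w$ lets us do this for the original system. We estimate $\widetilde w-w$ by Stampacchia's duality method \cite{St}, and we regularize by truncating $\fa$, as in \cite{DFTW}; compare \cite{CM}.

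The same equation also shortens the proofs of the other two theorems of \cite{Ok}. Here $\varphi$ is an N-function, $\varphi'$ is its right derivative, and $\fa(t):=\varphi'(t)/t$ may be discontinuous.

\begin{theorem}[cf.\ {\cite[Theorems~1.2 and~1.4]{Ok}}]\label{thm:weak}
Let $1<p\le q<\infty$, let $\varphi$ be an N-function with
\begin{equation}\label{eq:weak}
 p\varphi(t)\le t\varphi'(t)\le q\varphi(t)\qquad\text{for all }\ t>0,
\end{equation}
and let $u$ be a weak solution to \eqref{eq:system}. If $1<s<\infty$ and $B_{2r}(x_0)\Subset\Omega$, then
\begin{equation}\label{eq:Ls}
 \bigg(\fint_{B_r(x_0)}|Du|^s\,dx\bigg)^{1/s}
 \le c\,\varphi^{-1}\bigg(\fint_{B_{2r}(x_0)}\varphi(|Du|)\,dx\bigg),
\end{equation}
where $c=c(n,p,q,s)$. If, in addition, $\varphi'(t)/t^{p-1}$ is nondecreasing, then \eqref{eq:Ls} also holds for $s=\infty$.
\end{theorem}

Section~\ref{sec:prelim} collects the linear estimates and an approximation lemma. Theorem~\ref{thm:gradient} is proved in Section~\ref{sec:strong}. Section~\ref{sec:weak}, which is not needed for it, contains the proof of Theorem~\ref{thm:weak}.

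\section{Preliminaries}\label{sec:prelim}

Decreasing $p$ and increasing $q$ preserves all our hypotheses, so we assume throughout that
\[
 1<p\le2\le q.
\]
Unless stated otherwise, $c$ and the constants implicit in $\approx$ depend only on $n,p,q$. Suprema and infima are essential, and $(z)_B$ is the mean of $z$ over $B$. Matrices $P\in\R^{N\times n}$ carry the Euclidean product $P:Q$, and $P_i\in\R^N$ is the $i$-th column of $P$.

Condition \eqref{eq:growth} means that $\fa$ is locally Lipschitz on $(0,\infty)$ with $p-2\le t\fa'(t)/\fa(t)\le q-2$ almost everywhere. It implies that $P\mapsto\varphi(|P|)$ is strictly convex, that $V$ is bijective, and that \eqref{eq:weak} holds. In particular, $|V(P)|^2\approx\varphi(|P|)$. The next estimate is well known.

\begin{lemma}\label{lem:V}
Assume \eqref{eq:growth}. If $|Q|\le|P|$ and $P\ne0$, then
\[
 |V(P)-V(Q)|^2\approx\fa(|P|)|P-Q|^2.
\]
\end{lemma}

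\begin{proof}
Write $P=|P|e$ and $Q=\lambda|P|e'$ with $|e|=|e'|=1$. Then $V(Q)=\mu|V(P)|e'$ with $\lambda^{q/2}\le\mu\le\lambda^{p/2}$, so $1-\mu\approx1-\lambda$. By the triangle inequality, $|e-\nu e'|\approx(1-\nu)+|e-e'|$ for all $\nu\in[0,1]$. Hence $|e-\mu e'|\approx|e-\lambda e'|$, which is the claim.
\end{proof}

We use the following facts on scalar linear equations. For (i), see \cite[Theorem~4.1]{HL}. For (ii)--(iv), see \cite[Theorems~8.18, 8.24 and~8.16]{GT}. For (v), see \cite[Chapter~III]{Gi} or \cite[Section~8.11]{GT}.

\begin{lemma}\label{lem:linear}
Let $L=\diver(G\,D\,\cdot\,)$, where $G$ is measurable and symmetric with $(p-1)I_n\le G\le(q-1)I_n$. There is $\beta=\beta(n,p,q)\in(0,1)$ such that the following hold for scalar functions $z$ of class $W^{1,2}$.
\begin{enumerate}
\item[(i)] If $z\ge0$ and $Lz\ge0$ in $B_2$, then $\sup_{B_1}z\le c\int_{B_2}z\,dx$.
\item[(ii)] If $z\ge0$ and $Lz\le0$ in $B_4$, then $\int_{B_2}z\,dx\le c\inf_{B_1}z$.
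\item[(iii)] If $Lz=0$ in $B_2$, then $\|z\|_{C^{0,\beta}(B_1)}\le c\|z\|_{L^2(B_2)}$.
\item[(iv)] If $z\in W^{1,2}_0(B_2)$ and $Lz\in L^n(B_2)$, then $\sup_{B_2}|z|\le c\|Lz\|_{L^n(B_2)}$.
\item[(v)] If $\|b-1\|_{C^{0,\beta}(B_1)}\le\frac12$ and $\diver(b\,Dz)=\diver F$ in $B_1$, then
\[
 \|Dz\|_{C^{0,\beta}(B_{1/2})}\le c\big(\|Dz\|_{L^2(B_1)}+\|F\|_{C^{0,\beta}(B_1)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:truncated}
We call $\varphi$ \emph{truncated} (at level $k\ge1$) if $\fa$ satisfies \eqref{eq:growth} for some pair of exponents in $(1,\infty)$ and is constant on each of the intervals $(0,1/k]$ and $[k,\infty)$.
\end{definition}

For a given $\varphi$, we set
\begin{equation}\label{eq:truncation}
 \fa_k(t):=\fa\big(\min\{\max\{t,1/k\},k\}\big),\qquad T_k\varphi(t):=\int_0^ts\fa_k(s)\,ds.
\end{equation}
Under \eqref{eq:weak}, $|T_k\varphi-\varphi|\le c\varphi(1/k)$ on $[0,k]$. If $\fa$ satisfies \eqref{eq:growth}, then so does $\fa_k$, with the same exponents, because $p\le2\le q$. The next lemma reduces both theorems to the truncated case.

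\begin{lemma}\label{lem:approx}
Assume \eqref{eq:weak}, let $u$ be a weak solution, and let $B\Subset\Omega$ be a ball. For $k\in\mathbb N$, let $\varphi_k$ be truncated at level $k$, and suppose that $\sup_{[0,k]}|\varphi_k-\varphi|\to0$. Then there are $k_j\to\infty$ and weak solutions $u_j\in W^{1,2}(B;\R^N)$ to the systems associated with $\varphi_{k_j}$ such that
\begin{equation}\label{eq:energy}
 \limsup_{j\to\infty}\int_B\varphi_{k_j}(|Du_j|)\,dx\le\int_B\varphi(|Du|)\,dx
\end{equation}
and $u_j\rightharpoonup v$ in $W^{1,p}(B;\R^N)$, where
\begin{equation}\label{eq:contact}
 \varphi(|Dv|)=\varphi(|Du|)+A(Du):(Dv-Du)\qquad\text{a.e. in }B.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j$ be mollifications of $u$ converging to $u$ in $W^{1,p}(B)$. Choose $k_j\ge j+\sup_B|Dg_j|$, and let $u_j$ minimize the $\varphi_{k_j}$-energy in $g_j+W^{1,2}_0(B;\R^N)$. Comparing $u_j$ with $g_j$ and applying Jensen's inequality to the mollification gives \eqref{eq:energy}.

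For $t\ge k$ we have $\varphi_k(t)\ge\frac12\varphi_k(k)(t/k)^2$. Hence $t^p\le C(1+\varphi_k(t))$ for all $t\ge0$ and all large $k$, with $C$ independent of $k$. Thus a subsequence of $u_j$ converges weakly to some $v\in u+W^{1,p}_0(B;\R^N)$. The fields $Du_j\mathbf 1_{\{|Du_j|\le k_j\}}$ also converge weakly to $Dv$, since the discarded parts tend to zero in $L^1$. By lower semicontinuity and \eqref{eq:energy},
\[
 \int_B\varphi(|Dv|)\,dx\le\int_B\varphi(|Du|)\,dx.
\]
Extended by zero, $v-u$ has compact support in $\Omega$ and gradient in $L^\varphi$. By mollification it is an admissible test function, so $\int_BA(Du):(Dv-Du)\,dx=0$. Therefore the integral of the left side of \eqref{eq:contact} is at most that of the right side. Convexity gives the opposite inequality pointwise.
\end{proof}

\section{Excess decay and H\"older continuity of the gradient}\label{sec:strong}

Until the last step of this section, $\fa$ satisfies \eqref{eq:growth}, $\varphi$ is truncated at some level $k$, and $u$ is a weak solution. No constant $c$ will depend on $k$. We abbreviate $A=A(Du)$ and set
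\[
 t:=|Du|,\qquad w:=\varphi(t),\qquad\Theta:=\frac{Du}{t},\qquad h:=\frac{t\fa'(t)}{\fa(t)}\in[p-2,q-2].
\]
Here $\Theta:=0$ where $t=0$, and $h:=0$ where $t=0$ or $\fa'(t)$ does not exist. Since $0\le\Theta^T\Theta\le I_n$, Lemma~\ref{lem:linear} applies to
\[
 L:=\diver(G\,D\,\cdot\,),\qquad G:=I_n+h\,\Theta^T\Theta.
\]
We begin with Uhlenbeck's identity.

\begin{lemma}\label{lem:identity}
We have $u\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}$, and
\begin{equation}\label{eq:f}
 f:=\sum_l\partial_lA:\partial_lDu\approx\fa(t)|D^2u|^2,
 \qquad
 \sum_l\partial_lA_i\cdot\partial_lu=(G\,Dw)_i.
\end{equation}
If $P\in\R^{N\times n}$ and $\zeta\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ has compact support, then
\begin{equation}\label{eq:tested}
 \int\zeta f\,dx=-\sum_{i,l}\int\partial_i\zeta\;\partial_lA_i\cdot(\partial_lu-P_l)\,dx.
\end{equation}
In particular, taking $P=0$, we have $Lw=f$ against all such $\zeta$.
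\end{lemma}

\begin{proof}
As $\varphi$ is truncated, $P\mapsto A(P)$ is Lipschitz and strongly monotone. By difference quotients, $u\in W^{2,2}_{\rm loc}$, and
\begin{equation}\label{eq:differentiated}
 \int\partial_lA:D\psi\,dx=0
\end{equation}
for all compactly supported $\psi\in W^{1,2}(\Omega;\R^N)$. The chain rule for Lipschitz functions of one variable gives, almost everywhere,
\[
 \partial_lA=\fa(t)\big(\partial_lDu+h\,\partial_lt\,\Theta\big),\qquad\partial_lt=\Theta:\partial_lDu,\qquad Dw=t\fa(t)Dt.
\]
This proves the second formula in \eqref{eq:f} and shows that $f=\fa(t)(|D^2u|^2+h|Dt|^2)$. The first formula follows because $|Dt|\le|D^2u|$.

Next let $g(t):=(1-k/t)_+$ and $0\le\eta\in C_c^\infty(\Omega)$. Since $g(t)Du$ is a Lipschitz function of $Du$, we may take $\psi=\eta g(t)\partial_lu$ in \eqref{eq:differentiated}. As $\fa$ is constant on $[k,\infty)$, summing over $l$ yields
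\[
 \int(t-k)_+Dt\cdot D\eta\,dx=-\int\eta\big(g(t)|D^2u|^2+tg'(t)|Dt|^2\big)\,dx\le0.
\]
Thus $(t-k)_+^2$ is subharmonic, and so it is locally bounded. Now $\psi=\zeta(\partial_lu-P_l)$ is admissible in \eqref{eq:differentiated}, which gives \eqref{eq:tested}.
\end{proof}

For balls with a common center, we write
\[
 E(r):=\mathcal E(u,B_r),\qquad M(r):=\sup_{B_r}w.
\]
Note that $E(\rho)\le(r/\rho)^nE(r)$ for $\rho\le r$. The rescaling $u(x_0+\lambda x)/\lambda$ preserves the system, so we may fix the center and the radius in each proof.

\begin{proposition}\label{prop:sup}
If $B_r\Subset\Omega$, then
\begin{equation}\label{eq:sup}
 M(r/2)\le c\fint_{B_r}w\,dx\le c\big(E(r)+|(V(Du))_{B_r}|^2\big)
\end{equation}
and
\begin{equation}\label{eq:drop}
 E(r/4)\le c\,M(r)^{1/2}\big(M(r)-M(r/4)\big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $Lw\ge0$ and $w\approx|V(Du)|^2$, Lemma~\ref{lem:linear}(i) gives \eqref{eq:sup}.

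For \eqref{eq:drop}, let $r=4$ and $\kappa>0$, and put $z:=M(4)-w+\kappa$, so that $Lz=-f$. Take a cutoff $\eta\in C_c^\infty(B_2)$ equal to one on $B_1$, and test with $\eta^2z^{-1/2}$. By Young's inequality and Lemma~\ref{lem:linear}(ii),
\begin{align*}
 \int\eta^2z^{-1/2}f\,dx
 &=\int\Big(2\eta z^{-1/2}\,GDz\cdot D\eta-\tfrac12\eta^2z^{-3/2}\,GDz\cdot Dz\Big)dx\\
 &\le c\int_{B_2}z^{1/2}\,dx\le c\big(M(4)-M(1)+\kappa\big)^{1/2}.
\end{align*}
Using $z\le M(4)+\kappa$ and letting $\kappa\to0$, we bound $\int_{B_1}f\,dx$ by the right side of \eqref{eq:drop}. Since $|D[V(Du)]|^2\le c\,\fa(t)|D^2u|^2\le cf$, Poincar\'e's inequality completes the proof.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:small}
There are $\tau\in(0,1/16]$ and $\epsilon\in(0,1)$, depending only on $n,p,q$, such that for every $B_r\Subset\Omega$,
\[
 E(r)\le\epsilon M(r/2)\quad\Longrightarrow\quad E(\tau r)\le\tfrac12E(r).
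\]
\end{lemma}

\begin{proof}
\textit{Step 1. Normalization.}
We may assume that $B_r=B_8(0)$ and $E:=E(8)>0$. We will decrease $\epsilon$ several times; the constants $c$ do not depend on it. Define $P$ by $V(P)=(V(Du))_{B_8}$. For small $\epsilon$, \eqref{eq:sup} gives $0<M(4)\le c|V(P)|^2$. Replacing $u$ by $u/|P|$ and $\fa$ by $\fa(|P|\,\cdot\,)/\fa(|P|)$ preserves our assumptions and divides $E(\cdot)$ and $M(\cdot)$ by $|V(P)|^2$. Hence we may assume that
\[
 |P|=1,\qquad\fa(1)=1,\qquad t\le c\ \text{ in }B_4,\qquad E\le c\epsilon\le1.
\]
On each compact subinterval of $(0,\infty)$, the functions $\fa$, $1/\fa$ and $|\fa'|$ are now bounded in terms of $p$, $q$ and the interval. By Lemma~\ref{lem:V},
\begin{equation}\label{eq:equiv}
 |V(Du)-V(Q)|\approx|Du-Q|\quad\text{in }B_4,\qquad\text{whenever }\tfrac12\le|Q|\le2.
\end{equation}
Since also $|w-\varphi(1)|\le c|Du-P|$ in $B_4$, we obtain
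\begin{equation}\label{eq:close}
 \int_{B_4}\big(|Du-P|^2+|w-\varphi(1)|^2\big)\,dx\le cE.
\end{equation}

\medskip
\noindent\textit{Step 2. The mass of $f$.}
We prove the Caccioppoli inequality
\begin{equation}\label{eq:mass}
 \int_{B_2}f\,dx\le cE.
\end{equation}
As $\fa(t)$ may be large where $t$ is small, we split off $R:=(1-2t)_+A$ and set
\[
 X_i:=\sum_l\big[\partial_lA_i\cdot\partial_lu-\partial_l(A_i-R_i)\cdot P_l\big].
\]
We claim that, almost everywhere in $B_4$,
\[
 |X|\le c\sqrt f\,|Du-P|\qquad\text{and}\qquad|R|\le c|Du-P|^2.
\]
On $\{t\ge1/2\}$, both $R$ and $DR$ vanish, and $|X|\le c\,\fa(t)|D^2u||Du-P|$ with $\fa(t)\le c$. On $\{t<1/2\}$, we have $A-R=2tA$, so $|X|\le c\,t\fa(t)|D^2u|\le c\sqrt f$. There we also have $|R|\le1$ and $|Du-P|\ge1/2$. This proves the claim.

Take a cutoff $\eta\in C_c^\infty(B_4)$ equal to one on $B_2$. We use \eqref{eq:tested} with $\zeta=\eta^2$ and integrate the term containing $R$ by parts:
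\begin{align*}
 \int\eta^2f\,dx
 &=-\int X\cdot D(\eta^2)\,dx-\sum_{i,l}\int\partial_i\partial_l(\eta^2)\,R_i\cdot P_l\,dx\\
 &\le\frac12\int\eta^2f\,dx+c\int_{B_4}|Du-P|^2\,dx.
\end{align*}
Together with \eqref{eq:close}, this gives \eqref{eq:mass}.

\medskip
\noindent\textit{Step 3. Replacement of the energy density.}
Let $\widetilde w\in w+W^{1,2}_0(B_2)$ solve $L\widetilde w=0$, and put $y:=\widetilde w-w$. By the maximum principle, $|y|\le M(2)\le c$. Let $\zeta\in W^{1,2}_0(B_2)$ solve $-L\zeta=y$. By Lemma~\ref{lem:linear}(iv), $\sup|\zeta|\le c\|y\|_{L^n}\le c(\int_{B_2}y^2\,dx)^{1/n}$. Hence $\zeta$ is admissible in $Lw=f$, and \eqref{eq:mass} yields
\begin{align*}
 \int_{B_2}y^2\,dx=\int_{B_2}GDy\cdot D\zeta\,dx
 &=-\int_{B_2}GDw\cdot D\zeta\,dx\\
 &=\int_{B_2}f\zeta\,dx\le cE\bigg(\int_{B_2}y^2\,dx\bigg)^{1/n}.
\end{align*}
Therefore
\begin{equation}\label{eq:gain}
 \int_{B_2}y^2\,dx\le cE^{\frac n{n-1}}.
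\end{equation}
By \eqref{eq:close}, \eqref{eq:gain} and Lemma~\ref{lem:linear}(iii),
\begin{equation}\label{eq:wtilde}
 \|\widetilde w-\varphi(1)\|_{C^{0,\beta}(B_1)}\le c\sqrt E.
\end{equation}

\medskip
\noindent\textit{Step 4. Linear comparison.}
In $B_1$, set $\widetilde t:=\varphi^{-1}(\widetilde w)$ and $b:=\fa(\widetilde t\,)$. For small $\epsilon$, \eqref{eq:wtilde} implies
\[
 \tfrac12\le\widetilde t\le2\qquad\text{and}\qquad\|b-1\|_{C^{0,\beta}(B_1)}\le c\sqrt E\le\tfrac12.
\]
Furthermore,
\begin{equation}\label{eq:coefficient}
 |b-\fa(t)|\,t\le c|\widetilde t-t|\le c|y|.
\end{equation}
Indeed, for $t\ge1/4$ the first inequality is the Lipschitz bound for $\fa$. For $t<1/4$, its left side is bounded and $|\widetilde t-t|\ge1/4$. The second inequality holds because, by convexity, every chord of $\varphi$ with an endpoint at $\widetilde t$ has slope at least $\varphi(\widetilde t\,)/\widetilde t\ge1/c$.

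Let $v\in u+W^{1,2}_0(B_1;\R^N)$ solve $\diver(b\,Dv)=0$. Then
\[
 \diver\big(b\,D(u-v)\big)=\diver\big((b-\fa(t))Du\big).
\]
Testing with $u-v$ and using \eqref{eq:coefficient} and \eqref{eq:gain}, we find
\begin{equation}\label{eq:comparison}
 \int_{B_1}|Du-Dv|^2\,dx\le cE^{\frac n{n-1}}.
\end{equation}
In particular, $\|Dv-P\|_{L^2(B_1)}\le c\sqrt E$. We apply Lemma~\ref{lem:linear}(v) to each component of
\[
 \diver\big(b\,D(v-Px)\big)=\diver\big((1-b)P\big)
\]
and sum the squares of the estimates. This gives $\|Dv-P\|_{C^{0,\beta}(B_{1/2})}\le c\sqrt E$. For small $\epsilon$, we may thus take $Q=Dv(0)$ in \eqref{eq:equiv}. With \eqref{eq:comparison}, we conclude that for $0<\rho\le1/2$,
\[
 E(\rho)\le c\fint_{B_\rho}|Du-Dv(0)|^2\,dx
 \le c\Big(\rho^{2\beta}+\rho^{-n}\epsilon^{\frac1{n-1}}\Big)E.
\]
Choose first $\rho$ and then $\epsilon$ so that the right side is at most $E/2$, and put $\tau:=\rho/8$.
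\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
\textit{Step 1. Excess decay for truncated $\varphi$.}
With $\tau$ and $\epsilon$ from Lemma~\ref{lem:small}, define
\[
 \Lambda(r):=\min\{E(r),\,\epsilon M(r/2)\}.
\]
We claim that, for some $\theta=\theta(n,p,q)\in[1/2,1)$,
\begin{equation}\label{eq:contraction}
 \Lambda(\tau r)\le\theta\Lambda(r)\qquad\text{whenever }B_r\Subset\Omega.
\end{equation}
If $\Lambda(r)=E(r)$, this follows from Lemma~\ref{lem:small}. Suppose that $\Lambda(r)=\epsilon M(r/2)$. If $M(r/8)\le\theta M(r/2)$, then $\Lambda(\tau r)\le\epsilon M(r/8)\le\theta\Lambda(r)$. Otherwise, \eqref{eq:drop} on $B_{r/2}$ gives
\[
 \Lambda(\tau r)\le E(\tau r)\le\tau^{-n}E(r/8)\le c\,\tau^{-n}\epsilon^{-1}\sqrt{1-\theta}\;\Lambda(r).
\]
So \eqref{eq:contraction} holds once $\theta$ is fixed close enough to one.

Since $E(r/2)\le\min\{2^nE(r),\,qM(r/2)\}\le c\Lambda(r)$ at every radius, we obtain
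\[
 E(\tau^jr/2)\le c\Lambda(\tau^jr)\le c\,\theta^jE(r)\qquad\text{for all }j\ge0.
\]
This proves \eqref{eq:decay} with $\sigma:=\log\theta/\log\tau\in(0,1)$.

\medskip
\noindent\textit{Step 2. The H\"older estimate for truncated $\varphi$.}
Let $\lambda:=\varphi^{-1}\big(\fint_{B_{2r}(x_0)}w\,dx\big)$, which we may assume positive. By \eqref{eq:sup}, $|Du|\le c\lambda$ in $B_r(x_0)$. By \eqref{eq:decay}, $\mathcal E(u,B_\rho(x))\le c(\rho/r)^\sigma\varphi(\lambda)$ for $x\in B_r(x_0)$ and $\rho\le r$. Campanato's criterion yields
\[
 |V(Du(x))-V(Du(x'))|^2\le c\,\varphi(\lambda)\Big(\frac{|x-x'|}r\Big)^\sigma\qquad\text{for }x,x'\in B_r(x_0).
\]
If $|Q|\le|P|\le c\lambda$ and $P\ne0$, then Lemma~\ref{lem:V}, \eqref{eq:growth} and $|P-Q|\le2|P|$ give
\[
 |V(P)-V(Q)|^2\ge\frac{\fa(\lambda)}c\Big(\frac{|P|}\lambda\Big)^{q-2}|P-Q|^2
 \ge\frac{\varphi(\lambda)}c\Big(\frac{|P-Q|}\lambda\Big)^q.
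\]
These two estimates prove \eqref{eq:holder} with $\gamma=\sigma/q$.

\medskip
\noindent\textit{Step 3. The general case.}
Let $\fa$ satisfy only \eqref{eq:growth}. Choose a ball $B\Subset\Omega$ that compactly contains the balls in the estimate to be proved, and apply Lemma~\ref{lem:approx} with $\varphi_k=T_k\varphi$. By strict convexity, \eqref{eq:contact} forces $Dv=Du$. By Step~2 and \eqref{eq:energy}, the gradients $Du_j$ are bounded in $C^{0,\gamma}_{\rm loc}(B)$. Hence they converge to $Du$ locally uniformly. The functions $\varphi_k$, $\varphi_k^{-1}$ and $\sqrt{\fa_k(|P|)}\,P$ converge locally uniformly to $\varphi$, $\varphi^{-1}$ and $V(P)$. Thus \eqref{eq:decay} and \eqref{eq:holder} pass from $u_j$ to $u$.
\end{proof}

\section{Higher integrability and Lipschitz bounds under weak growth}\label{sec:weak}

We rely on two ideas from \cite[Lemma~4.4 and Proposition~4.5]{Ok}: a Caccioppoli inequality for $Du/|Du|$ whose constant does not involve $\varphi''$, and an integration by parts against $u$. We choose the weights so that the ordinary Caccioppoli inequality comes out with an arbitrarily large exponent. This makes the local boundedness theorem and the convex hull property of \cite{BDNS} unnecessary. Theorem~\ref{thm:gradient} is not needed either.

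\begin{proposition}\label{prop:Ls}
Let $\varphi$ be truncated and satisfy \eqref{eq:weak}. Then Theorem~\ref{thm:weak} holds for $\varphi$, with constants that do not depend on the level or on the exponents in Definition~\ref{def:truncated}.
\end{proposition}

\begin{proof}
\textit{Step 1. A weighted Caccioppoli inequality.}
We keep the notation of Section~\ref{sec:strong}. From Lemma~\ref{lem:identity} we use only the regularity of $u$, the exact identities, and $G\ge0$. On $\{t=0\}$ we have $D^2u=0$ almost everywhere, and we put $D\Theta:=0$ there. On $\{t>0\}$, we put $\partial_l\Theta:=(\partial_lDu-\partial_lt\,\Theta)/t$, so that $\Theta:\partial_l\Theta=0$. Since $A=\varphi'(t)\Theta$ is divergence free, on this set
\begin{equation}\label{eq:polar}
 f=\varphi''(t)|Dt|^2+t\varphi'(t)|D\Theta|^2,\qquad
 \varphi''(t)\,\Theta Dt=-\varphi'(t)\diver\Theta.
\end{equation}
Inserting the second identity into the second formula in \eqref{eq:f} eliminates $\varphi''$:
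\[
 (G\,Dw)_i=t\varphi'(t)\Big(\sum_l\partial_l\Theta_i\cdot\Theta_l-\Theta_i\cdot\diver\Theta\Big).
\]
Hence $|G\,Dw|\le c\sqrt{wf}$. Let $g\ge0$ be nondecreasing and locally Lipschitz on $[0,\infty)$, and let $\eta$ be a Lipschitz cutoff. We test $Lw=f$ with $\eta^2g(t)$, discard the term $\eta^2g'(t)\,GDw\cdot Dt\ge0$, and use Young's inequality. This gives
\begin{equation}\label{eq:weighted}
 \int\eta^2g(t)f\,dx\le c\int g(t)\,w\,|D\eta|^2\,dx.
\end{equation}

\medskip
\noindent\textit{Step 2. Finite exponents.}
It suffices to treat $s\ge\max\{3,q\}$; constants may now depend on $s$. By scaling, let $r=1$. Take a cutoff $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $J:=\int\eta^st^s\,dx$. By \eqref{eq:polar} and \eqref{eq:weighted}, with $g(t)=t^s/\varphi(t)$ and the cutoff $\eta^{1+s/2}$,
\[
 \int\eta^{s+2}t^s|D\Theta|^2\,dx\le cJ.
\]
Let $m:=t-\varphi(t)/\varphi'(t)$. Then $m\approx t$ by \eqref{eq:weak}. Also $m=t/2$ for small $t$, so $m^{s-1}\Theta$ is a locally Lipschitz function of $Du$. Since $dm/dt=\varphi\varphi''/(\varphi')^2$, \eqref{eq:polar} gives
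\[
 \diver(m^{s-1}\Theta)=m^{s-2}\Big(m-(s-1)\frac{\varphi(t)}{\varphi'(t)}\Big)\diver\Theta,
\]
whose norm is at most $c\,t^{s-1}|D\Theta|$. Put $\bar u:=u-(u)_{B_2}$. Integration by parts and H\"older's inequality yield
\begin{align*}
 J\le c\int\eta^sm^{s-1}\Theta:D\bar u\,dx
 &\le c\int|\bar u|\Big((\eta t)^{\frac s2-1}\,\eta^{\frac s2+1}t^{\frac s2}|D\Theta|+(\eta t)^{s-1}\Big)dx\\
 &\le c\|\bar u\|_{L^s(B_2)}J^{1-\frac1s}.
\end{align*}
By the Sobolev--Poincar\'e inequality, with $s_*:=ns/(n+s)\in(1,s)$,
\[
 \bigg(\fint_{B_r}t^s\,dx\bigg)^{1/s}\le c\bigg(\fint_{B_{2r}}t^{s_*}\,dx\bigg)^{1/s_*}
 \qquad\text{for all balls }B_{2r}\Subset\Omega.
\]
A reverse H\"older inequality that holds on all such balls remains true with $s_*$ replaced by $1$, with a constant depending only on $n,s,s_*$ and $c$; see \cite[Theorem~2]{IN}. Jensen's inequality now gives \eqref{eq:Ls}.

\medskip
\noindent\textit{Step 3. The case $s=\infty$.}
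Here we argue as in \cite[Lemma~5.1]{Ok}. The additional hypothesis means that $t\varphi''\ge(p-1)\varphi'$, so $|Dw|^2\le cwf$ by \eqref{eq:polar}. For $\ell\ge2$, the choice $g=\varphi^{\ell-1}$ in \eqref{eq:weighted} gives
\[
 \int\eta^2|D(w^{\ell/2})|^2\,dx\le c\,\ell^2\int w^\ell|D\eta|^2\,dx.
\]
Moser's iteration yields $\sup_{B_{r/2}}w\le c(\fint_{B_r}w^2\,dx)^{1/2}$. Let $\lambda:=\varphi^{-1}(\fint_{B_{2r}}w\,dx)$, which we may assume positive. Since $w\le\varphi(\lambda)(1+t/\lambda)^q$, Step~2 with $s=2q$ shows that $t\le c\lambda$ in $B_{r/2}$. A covering argument gives the same bound in $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For $k\in\mathbb N$, set
\[
 \psi_k(t):=\int_\R\varphi(e^{\delta_k\xi}t)\,e^{-\pi\xi^2}\,d\xi,\qquad\varphi_k:=T_k\psi_k,
\]
where $\delta_k>0$ is so small that $|\psi_k-\varphi|\le1/k$ on $[0,k]$. As an average of dilates of $\varphi$, the function $\psi_k$ is an N-function satisfying \eqref{eq:weak}. It is smooth on $(0,\infty)$. Moreover, $\psi_k''>0$ there, since $\psi_k''(t)$ is the integral of a positive kernel against the nonzero measure $\varphi''$. Thus $\varphi_k$ is truncated at level $k$, and $\sup_{[0,k]}|\varphi_k-\varphi|\to0$. If $\varphi'(t)/t^{p-1}$ is nondecreasing, then so are $\psi_k'(t)/t^{p-1}$ and $\varphi_k'(t)/t^{p-1}$.

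By \eqref{eq:weak}, the bounds
\[
 \frac pq\,\lambda^{p-1}\le\frac{\varphi_k'(\lambda t)}{\varphi_k'(t)}\le\frac qp\,\lambda^{q-1}\qquad(\lambda\ge1,\ t>0)
\]
hold with $\psi_k$ in place of $\varphi_k$, and they survive truncation because $p\le2\le q$. The upper bound gives $t\varphi_k'(t)\le(q^2/p)\varphi_k(t)$. The lower bound gives $\varphi_k'\le\frac12\varphi_k'(t)$ on $(0,t/\lambda_0)$, where $\lambda_0^{p-1}=2q/p$, and hence $\varphi_k(t)\le(1-\frac1{2\lambda_0})t\varphi_k'(t)$. So $\varphi_k$ satisfies \eqref{eq:weak} with exponents depending only on $p$ and $q$.

Apply Lemma~\ref{lem:approx} on $B_R(x_0)\Subset\Omega$ with $R>2r$, and Proposition~\ref{prop:Ls} to each $u_j$. By \eqref{eq:energy} and weak lower semicontinuity,
\[
 \bigg(\fint_{B_r(x_0)}|Dv|^s\,dx\bigg)^{1/s}
 \le c\,\varphi^{-1}\bigg(\frac1{|B_{2r}|}\int_{B_R(x_0)}\varphi(|Du|)\,dx\bigg),
\]
including $s=\infty$ under the additional hypothesis. As in \cite[Lemma~4.6]{Ok}, it remains to compare $|Du|$ with $|Dv|$. For $t=|Du|$, \eqref{eq:weak} and \eqref{eq:contact} give
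\[
 \Big(1-\frac1p\Big)t\varphi'(t)\le t\varphi'(t)-\varphi(t)=A(Du):Dv-\varphi(|Dv|)\le\varphi'(t)|Dv|.
\]
Hence $|Du|\le\frac p{p-1}|Dv|$ almost everywhere, and letting $R\downarrow2r$ proves \eqref{eq:Ls}.
\end{proof}

\end{document}
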